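\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\mathsf{AD}}
\newcommand{\adr}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\adc}{\mathsf{AD}_{\mathrm{cont}}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\ult}{\operatorname{Ult}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{\mathord{\upharpoonright}}

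\begin{document}
\title{Real determinacy and games of continuously coded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all games of continuously coded length are determined if $\ad$ holds and every set of reals is Suslin. This removes the supercompactness hypothesis from a 1988 theorem of Steel. Under $\dc$, the determinacy of these games is therefore equivalent to $\adr$. Over $\zf$, its consistency strength is exactly that of a cardinal $\lambda$ which is a limit of Woodin cardinals and of ${<}\lambda$-strong cardinals.

In $\zfc$, the same reduction proves the determinacy of such games with arbitrary projective coding function and payoff from a cardinal which is strong past two Woodin cardinals, together with infinitely many Woodin cardinals above them.
\end{abstract}

\maketitle

\section{Introduction}\label{SectIntro}

This article concerns games whose length is a countable ordinal which depends on the moves. By a real we mean an element of $\omega^\omega$. Let $A$ be a set of countable sequences of reals. Let $\nu$ be a partial function assigning natural numbers to pairs $(p,y)$, where $p$ is such a sequence and $y$ is a real. The game $G(\nu,A)$ is played in rounds:
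\[ \begin{array}{c|ccccccc}
\mathrm{I} & y_0(0) & & \cdots & y_\alpha(0) & & y_\alpha(2) & \cdots \\ \hline
\mathrm{II} & & y_0(1) & \cdots & & y_\alpha(1) & & \cdots
\end{array} \]
In round $\alpha$ the players produce a real $y_\alpha$. The \emph{label} of this round is $\nu(\langle y_\xi:\xi<\alpha\rangle,y_\alpha)$. If the label is undefined, or has occurred before, the game stops, and Player I wins if, and only if, $\langle y_\xi:\xi\leq\alpha\rangle\in A$. Otherwise the game goes on, through limit stages if necessary. Every run is countable, but there need be no countable bound on the lengths of the runs. These are Steel's games of \emph{continuously coded length} \cite{St88}. We write $\adc$ for the statement that all of them are determined.\footnote{In \cite{St88} and \cite{Ne04} the label depends only on $y_\alpha$. Our results hold under either convention.}

Steel proved $\adc$ from $\zf+\dc+\ad$, the assumption that every set of reals has a scale, and the assumption that $\omega_1$ is $\mathcal{P}(\bR)$-supercompact (see also the account in \cite{La}). In the other direction, $\adc$ implies $\adr$, the determinacy of all games of length $\omega$ on the reals. These bounds do not match: by Solovay \cite{So78} and Trang and Wilson \cite{TW}, Steel's hypothesis has greater consistency strength than $\adr$, and even than $\adr+\dc$. To our knowledge it has remained open whether the supercompactness of $\omega_1$ is needed, and what the strength of $\adc$ is. We answer both questions.

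\begin{theorem}\label{TheoremMain}
Assume $\zf+\ad$ and that every set of reals is Suslin. Then all games of continuously coded length are determined.
\end{theorem}

\begin{corollary}\label{CorollaryMain}
Over $\zf+\dc$, the axioms $\adc$ and $\adr$ are equivalent. Moreover, the following theories are equiconsistent:
\begin{enumerate}
\item $\zf+\adc$.
\item $\zf+\adr$.
\item $\zfc$ + ``some $\lambda$ is a limit of Woodin cardinals and of ${<}\lambda$-strong cardinals.''
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{TheoremMain} proceeds in two steps. We first replace $G(\nu,A)$ by a game of length $\omega$ in which Player I offers sets of positions and Player II picks elements from them. If the offers come from a Wadge-bounded class, this is a game on the reals, so it is determined. A win for Player I transfers to $G(\nu,A)$ at once. To transfer a win for Player II, one has to offer her the set of positions which she would never pick. That set is defined from her strategy, and need not belong to the class.

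The second step, which breaks this circle, includes a restriction to countable sets like the one which Aguilera and M\"uller \cite{AM} applied to games of length $\omega^2$, following Martin and Steel \cite{MaSt08}. One restricts the game to a countable set closed under a winning strategy, and extracts information which depends neither on the strategy nor on the enumeration of the set. In \cite{AM} the information is a minimal mouse over the countable set. Here it is the behavior of canonical strategies for the restricted games on a comeager set of enumerations. This information is ordinal definable, so it stays inside a suitably chosen class.

\medskip
\paragraph{\textbf{Background}}
Blass \cite{Bl75} showed that $\adr$ is equivalent to the determinacy of all games of length $\omega^2$ on $\omega$. Martin and Woodin independently showed that the hypothesis of Theorem \ref{TheoremMain} gives the determinacy of all games of any fixed countable length (see \cite{La}). Steel's theorem is the extension of this to continuously coded length, and is the result closest to ours.

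In $\zfc$, Neeman \cite[Chapter 3]{Ne04} proved the determinacy of $G(\nu,A)$ for $\boldsymbol\Sigma^0_2$ coding functions and ${<}\omega^2$-$\boldsymbol\Pi^1_1$ payoffs. He assumed an iterable class model with a Woodin cardinal $\delta$, countable in $V$ together with its power set, and a $(\delta+1)$-strong cardinal below $\delta$. Converses to his theorems on long games are known for fixed countable lengths, by work of Trang and Woodin, Aguilera and M\"uller, and Aguilera and Gappo. Gappo and M\"uller \cite{GM} survey these results and obtain an equivalence for a class of games just beyond fixed length. For Neeman's class of continuously coded games, a converse is conjectured in \cite{Mu23}. We do not settle that conjecture, which concerns definable games in $\zfc$.

\medskip
\paragraph{\textbf{Further results}}
In \cite{AM}, the complexity of the payoff of a game with $\omega$ real moves corresponds to Woodin cardinals above a countable set of reals. Using Woodin cardinals in this position, we can remove the restriction to $\boldsymbol\Sigma^0_2$ coding functions from Neeman's theorem. The extender then has to overlap one more Woodin cardinal.

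\begin{theorem}[$\zfc$]\label{TheoremLC}
Suppose that $\kappa<\delta_0<\delta_1$, that $\delta_0$ and $\delta_1$ are Woodin cardinals, and that $\kappa$ is $(\delta_1+1)$-strong. Suppose also that there are infinitely many Woodin cardinals above $\delta_1$. Then $G(\nu,A)$ is determined whenever $\nu$ and $A$ are projective in the codes.
\end{theorem}

\paragraph{\textbf{Outline}}
Section \ref{SectPrelim} fixes the coding of positions and collects the facts on scales and Banach--Mazur games that we need. Section \ref{SectOffer} introduces the game with offers. Section \ref{SectCountable} contains the main argument and proves Theorem \ref{TheoremMain}. Theorem \ref{TheoremLC} is proved in Section \ref{SectLC}. In Section \ref{SectAppl} we derive Corollary \ref{CorollaryMain} and show that some coding of positions is indispensable.

\section{Preliminaries}\label{SectPrelim}

Our reference for descriptive set theory is \cite{Mo09}. Finite and countable sequences of reals and natural numbers are identified with reals in the usual way.

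\subsection{Positions}
Fix $\nu$ and $A$. A \emph{position} is a sequence $p=\langle y_\xi:\xi<\alpha\rangle$ whose rounds have pairwise distinct labels $n_\xi$. We identify $p$ with the real which codes the relation $\{(n_\xi,n_\eta):\xi\leq\eta<\alpha\}$ and the function $n_\xi\mapsto y_\xi$. The union of an increasing $\omega$-sequence of positions is a position, and its code is arithmetical in the sequence of their codes. Let $\Pos$ be the set of positions, and put
\begin{align*}
F&=\{(p,y,k,q): p,q\in\Pos,\ q=p\cat y,\text{ and }\nu(p,y)=k\},\\
L&=\{(p,y): p\in\Pos\text{ and }p\cat y\text{ ends the game with a win for II}\}.
\end{align*}
We say that $\nu$ and $A$ are \emph{projective in the codes} if $\Pos$, $F$, and $L$ are projective.

For $p\in\Pos$ and $k\in\omega$, let $p[k]$ be the shortest initial segment of $p$ containing all its rounds with label at most $k$. Put $p[-1]=\emptyset$. The following is immediate from the fact that labels are distinct.

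\begin{lemma}\label{LemmaSplit}
Let $p\in\Pos$.
\begin{enumerate}
\item The positions $p[k]$ are weakly increasing, and their union is $p$. If $k$ is not a label of $p$, then $p[k]=p[k-1]$.
\item If $q=p\cat y$ is a position with last label $k$, then $q[j]=p[j]$ for $j<k$, and $q[j]=q$ for $j\geq k$.
\item If $p$ has limit length and $k\in\omega$, then every sufficiently long proper initial segment $q$ of $p$ satisfies $q[j]=p[j]$ for all $j\leq k$.
\end{enumerate}
\end{lemma}

\subsection{Scales}
From here to the end of Section \ref{SectCountable} we assume $\zf+\ad$ and that every set of reals is Suslin. Then every relation on the reals can be uniformized, and $\dc_\bR$ holds. By a theorem of Martin and Woodin, $\adr$ holds as well (see \cite[Section 9]{St09}). Scales, and strategies for $G(\nu,A)$, are coded by sets of reals. We may therefore assume that $V=L(\mathcal{P}(\bR))$.

For $B\subseteq\bR$, let $\cC_B$ be the class of sets of reals which are ordinal definable from $B$ and a real. We identify a norm with its prewellorder.

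\begin{theorem}[Martin, Woodin]\label{TheoremEnv}
For every $B\subseteq\bR$, each set in $\cC_B$ has a scale every norm of which belongs to $\cC_B$.
\end{theorem}

This is the analysis of scales at a successor point of the Solovay sequence (or at $\theta_0$). The class $\cC_B$ is the envelope of the scaled pointclass $\boldsymbol\Sigma^2_1(B)$, and sets in an envelope have such scales as soon as there is a larger Suslin cardinal. See \cite[Section 3]{Ja10} and \cite{Wi12}. The \emph{sequence} of norms will in general not belong to $\cC_B$.

\begin{lemma}\label{LemmaClass}
The class $\cC_B$ is a surjective image of $\bR$. It contains every set of reals which is ordinal definable from finitely many reals and members of $\cC_B$.
\end{lemma}

\begin{proof}
The second assertion is clear. For the first, note that for each real $x$ only countably many reals are ordinal definable from $B$ and $x$. By uniformization, there is a function $f$ such that $f(x)$ is never one of them. If $f$ were ordinal definable from $B$ and $z$, so would $f(z)$ be. Hence $f\notin\cC_B$. By Wadge's lemma, every member of $\cC_B$ is a continuous preimage of the graph of $f$.
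\end{proof}

Given a parameter $t$, call a set of reals \emph{$t$-Suslin} if it is the projection of a tree which is ordinal definable from $t$.

\begin{lemma}\label{LemmaSuslin}
\leavevmode
\begin{enumerate}
\item If the real $u$ is ordinal definable from $t$, then all $\Sigma^1_1(u)$ sets are $t$-Suslin. The $t$-Suslin sets are closed under recursive substitution, finite unions and intersections, $\exists^\bR$, and $\forall^\bR$.
\item Every nonempty $t$-Suslin set has an element which is ordinal definable from $t$.
\item Suppose that a sequence of prewellorders of $C$ includes all the norms of some scale on $C$. Then $C$ is the projection of a tree which is uniformly definable from this sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), only $\forall^\bR$ needs comment. Leftmost branches turn a tree into a scale. The proof of the Second Periodicity Theorem \cite[6C.3]{Mo09} explicitly defines a scale on $\forall^\bR C$ from a scale on $C$, and all the games used in that proof are determined. For (2), take the leftmost branch. For (3), let $\varphi_0,\varphi_1,\dots$ be the rank functions of the prewellorders. They form a semiscale, since they include a scale. So the tree of all pairs $(x\rest n,\langle\varphi_i(x):i<n\rangle)$ with $x\in C$ projects to $C$.
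\end{proof}

\subsection{Banach--Mazur games}
Let $\pi\colon\bR\to Z$ be a surjection, let $c\in\bR^{<\omega}$, and let $H\subseteq Z^\omega$. In the game $\BM(c,H)$, two players take turns playing sequences $c\subsetneq c_0\subsetneq c_1\subsetneq\cdots$ in $\bR^{<\omega}$. The second player wins if, and only if, $\pi\circ\bigcup_n c_n\in H$. We write $c\Vdash H$ if the second player has a winning strategy. The use of these games to obtain invariance is in the spirit of the generic codes of Kechris and Woodin \cite{KW}.

\begin{lemma}\label{LemmaBM}
\leavevmode
\begin{enumerate}
\item Whether $c\Vdash H$ depends only on $H$ and $\pi\circ c\in Z^{<\omega}$, and not otherwise on $\pi$ or $c$. Thus $\Vdash$ may be regarded as a relation between $Z^{<\omega}$ and subsets of $Z^\omega$, and as such it is definable from $Z$.
\item If $c\Vdash H$, then $H\neq\emptyset$, and $d\Vdash H$ for all $d\supseteq c$.
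\item For any family $\langle H_a:a\in\bR\rangle$, there is a function which assigns to each pair $(c,a)$ with $c\Vdash H_a$ a winning strategy for the second player in $\BM(c,H_a)$.
\item If $c\Vdash\bigcup_{n\in\omega}H_n$, then $d\Vdash H_n$ for some $d\supseteq c$ and some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\pi'$ be another surjection onto $Z$. Uniformization gives $f,f'\colon\bR\to\bR$ with $\pi'\circ f=\pi$ and $\pi\circ f'=\pi'$. These translate the new entries of each move from one game to the other. Item (2) is clear.

For (3), consider the game in which the first player names a pair $(c,a)$ with $c\Vdash H_a$, after which $\BM(c,H_a)$ is played. He has no winning strategy. By $\adr$ the second player has one, and it provides the function.

Suppose that (4) fails. For each $n$, the first player has no winning strategy in $\BM(c,Z^\omega\setminus H_n)$, since its first move $d$ would satisfy $d\Vdash H_n$. So $c\Vdash Z^\omega\setminus H_n$. Use (3) to choose winning strategies for all $n$, and interleave them with one for $\bigcup_n H_n$. The outcome belongs to $\bigcup_n H_n$ and to no $H_n$, which is absurd.
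\end{proof}

\section{The Offering Game}\label{SectOffer}

Let $B$ be a set of reals coding $\Pos$, $F$, and $L$, and put $\cC=\cC_B$. Trading a block of moves for an offer and a choice is a familiar device in proofs of long determinacy from $\adr$. Splitting a position at its small labels is standard for continuously coded games; see \cite{St88} and \cite{Ne04}. This section combines the two ideas in the form that we need, and we claim no novelty for them.

Let $p\in\Pos$ and let $\vec X=\langle X_k:k\in\omega\rangle$ be a sequence of sets of reals. The \emph{round game} $R(p,\vec X)$ is the game of length $\omega$ on $\omega$ in which the resulting real $y$ is a win for Player II if, and only if,
\begin{equation}\label{eqRound}
(p,y)\in L\quad\text{or}\quad\exists k\,\exists q\,\big((p,y,k,q)\in F\wedge q\notin X_k\big).
\end{equation}
So Player I wins if either $p\cat y$ ends $G(\nu,A)$ in his favor, or $p\cat y$ is a position with last label $k$ which belongs to $X_k$.

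\begin{definition}
The \emph{offering game} $\cO$ is played as follows:
\[ \begin{array}{c|ccccc}
\mathrm{I} & X_0 & & X_1 & & \cdots\\ \hline
\mathrm{II} & & q_0 & & q_1 & \cdots
\end{array} \]
Put $q_{-1}=\emptyset$. In round $k$, Player I offers a set $X_k\in\cC$. Player II either \emph{passes}, which means that $q_k=q_{k-1}$, or \emph{picks} a position $q_k\in X_k$ which properly extends $q_{k-1}$. The winner of the run is the player who has a winning strategy in $R(\bigcup_k q_k,\vec X)$.
\end{definition}

By Lemma \ref{LemmaClass}, we may let Player I make his offers by playing real codes for them. Then $\cO$ is a game on the reals, and so it is determined.

\begin{lemma}\label{LemmaI}
If Player I has a winning strategy in $\cO$, then he has one in $G(\nu,A)$.
\end{lemma}

\begin{proof}
Let $\tau$ be such a strategy. Call $p\in\Pos$ \emph{good} if $p[0],p[1],\dots$ is a legal sequence of moves for Player II against $\tau$. In this case, let $\vec X^p$ be the sequence of offers made by $\tau$. Since $\bigcup_k p[k]=p$, Player I has a winning strategy in $R(p,\vec X^p)$. By uniformization, choose one for each good $p$, and let Player I follow it in the round of $G(\nu,A)$ which begins at $p$.

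The empty position is good, as it corresponds to passing forever. Suppose that $p$ is good and that the round produces $y$. If the game stops, Player I has won. Otherwise $q=p\cat y$ has a last label $k$, and $q\in X^p_k$. By Lemma \ref{LemmaSplit}(2), the moves associated with $q$ agree with those associated with $p$ before round $k$, pick $q$ in round $k$, and pass afterwards. So $q$ is good. By Lemma \ref{LemmaSplit}(3), a position of limit length is good if all its proper initial segments are. Thus every position reached is good. The game stops after countably many rounds, and Player I wins.
\end{proof}

For Player II we need more than a winning strategy. If $t$ is a finite sequence of positions, we write $t^-$ for its last entry, with $\emptyset^-=\emptyset$.

\begin{definition}\label{DefReply}
A \emph{reply tree} is a nonempty tree $\cT$ of finite sequences of positions, together with functions $t\mapsto s(t)$ and $t\mapsto X^*(t)\in\cC$, such that the following hold for all $t\in\cT$:
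\begin{enumerate}
\item $s(t)$ is a finite play of $\cO$, consisting of complete rounds, in which the moves of Player II are $t$. If $t'\subseteq t$, then $s(t')\subseteq s(t)$.
\item $t\cat t^-\in\cT$, and $s(t\cat t^-)=s(t)\cat(X^*(t),t^-)$.
\item If $q\in\Pos\setminus X^*(t)$, then $t\cat q\in\cT$.
\item For each infinite branch $b$ of $\cT$, Player II wins the run $\bigcup_k s(b\rest k)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LemmaII}
If there is a reply tree, then Player II has a winning strategy in $G(\nu,A)$.
\end{lemma}

\begin{proof}
Now call $p$ \emph{good} if $\langle p[k]:k\in\omega\rangle$ is a branch of $\cT$. Let $\vec X^p$ be the sequence of offers in the corresponding run. By (4), Player II has a winning strategy in $R(p,\vec X^p)$. Choose one for each good $p$, and let her follow it in the round beginning at $p$. The empty position is good by (2), and limits of good positions are good by Lemma \ref{LemmaSplit}(3).

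Suppose that $p$ is good and that the round produces $y$. If the game stops, Player II has won. Otherwise $q=p\cat y$ has a last label $k$, and $q\notin X^p_k$. Let $t=\langle p[j]:j<k\rangle$. Since $k$ is not a label of $p$, we have $p[k]=p[k-1]$, and so $X^p_k=X^*(t)$ by (2). By (3), $t\cat q\in\cT$. By (2), this node can be continued by passing forever. Hence $q$ is good, by Lemma \ref{LemmaSplit}(2). As before, Player II wins.
\end{proof}

\section{Countable Subgames and Generic Strategies}\label{SectCountable}

By Lemma \ref{LemmaI}, we may assume that Player II has a winning strategy $\tau$ in $\cO$. Our task is to construct a reply tree. The strategy $\tau$ will be used only once, in Lemma \ref{LemmaCanonical}.

Let $Z$ be the disjoint union of $\bR$ and $\cC$, and fix a surjection $\pi\colon\bR\to Z$. We call $a$ a \emph{code} for $\pi(a)$, and we use these codes for the offers in $\cO$. Note that $Z$ is definable from $B$.

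\begin{definition}
Suppose that $e\in Z^\omega$ and that $\ran(e)$ contains the empty position and a member of $\cC$. Let $\cO_e$ be the version of $\cO$ in which all moves must belong to $\ran(e)$. The winning condition is unchanged. Replacing each move by its least index in $e$, we regard $\cO_e$ as a game on $\omega$. If Player II has a winning strategy in $\cO_e$ which is ordinal definable from $B$ and $e$, let $\rho_e$ be the least one in the canonical wellorder of the sets which are so definable.
\end{definition}

The partial function $e\mapsto\rho_e$ is definable from $B$.

\begin{lemma}\label{LemmaCanonical}
$\emptyset\Vdash\{e\in Z^\omega:\rho_e\text{ is defined}\}$.
\end{lemma}

\begin{proof}
By Theorem \ref{TheoremEnv} and uniformization, there is a function which assigns to each code for a set $C\in\cC$ a sequence of codes for the norms of a scale on $C$. There are also functions giving a code for the complement of a coded set, and a code for the answer of $\tau$ to a finite sequence of coded offers. In the Banach--Mazur game, the second player can use bookkeeping to close the set of reals played under these functions. She can also include codes for the empty position, for $F$, and for $L$. Let $e\in Z^\omega$ be the outcome of such a play, and put $\sigma=\ran(e)$. Then:
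\begin{enumerate}
\item[(a)] $\sigma$ contains the empty position, $F$, and $L$, and $\sigma\cap\cC$ is closed under complements.
\item[(b)] Each $C\in\sigma\cap\cC$ has a scale whose norms all belong to $\sigma$.
\item[(c)] Player II has a winning strategy in $\cO_e$.
\end{enumerate}
For (c), she presents each offer to $\tau$ by the first code for it which was played. The answers of $\tau$ then belong to $\sigma$.

We show that $\rho_e$ is defined. For $C\in\sigma\cap\cC$, list all members of $\sigma$ which are prewellorders of $C$, in the order given by $e$. By (b) and Lemma \ref{LemmaSuslin}(3), this defines a tree projecting to $C$, uniformly from $e$ and $C$. By (a), the sets $F$, $L$, and
\[ K=\{(n,q): e(n)\in\cC\text{ and }q\notin e(n)\} \]
are $(B,e)$-Suslin.

Let $u$ be a real which records, for all $n$ and $m$, whether $e(n)$ is a set, a position, or some other real, whether $e(n)=e(m)$, whether $e(n)\in e(m)$, and the value of $e(n)$ if it is a real. Then $u$ is definable from $B$ and $e$. The rules of $\cO_e$ are arithmetical in $u$. So is the function which takes a run to the union $p$ of the moves of Player II and to the sequence $\langle n_k:k\in\omega\rangle$ of indices of the offers.

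By \eqref{eqRound}, a real $\rho$ is a winning strategy for Player II in $\cO_e$ if, and only if, it obeys the rules and has the following property: for each run according to $\rho$, there is a strategy $\rho'$ for Player II such that every real $y$ according to $\rho'$ satisfies
\[ (p,y)\in L\quad\text{or}\quad\exists k\,\exists q\,\big((p,y,k,q)\in F\wedge (n_k,q)\in K\big). \]
By Lemma \ref{LemmaSuslin}(1), the set of these $\rho$ is $(B,e)$-Suslin. It is nonempty by (c). By Lemma \ref{LemmaSuslin}(2), it has an element which is ordinal definable from $B$ and $e$.
\end{proof}

In the rest of this section, $s$ ranges over finite plays of $\cO$ consisting of complete rounds, with the offers regarded as sets rather than as codes. We write $s^-$ for the last move of Player II in $s$, which is $\emptyset$ if $s$ is empty. Put
\[ H_s=\{e\in Z^\omega:\rho_e\text{ is defined and }s\text{ is a play of }\cO_e\text{ according to }\rho_e\}. \]
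For $c\in Z^{<\omega}$, we abbreviate $c\Vdash H_s$ by $c\Vdash s$. By Lemma \ref{LemmaBM}(1), this relation is definable from $B$. Lemma \ref{LemmaCanonical} says that the empty sequence forces the empty play.

\begin{lemma}\label{LemmaDecide}
If $c\Vdash s$ and $X\in\cC$, then $d\Vdash s\cat(X,q)$ for some $d\supseteq c$ and some $q$.
\end{lemma}

\begin{proof}
Let $H^n$ be the set of $e\in H_s$ such that $X\in\ran(e)$ and $\rho_e$ answers $s\cat X$ with $e(n)$. Every $e\in H_s$ which extends $c\cat X$ belongs to some $H^n$. Hence $c\cat X\Vdash\bigcup_n H^n$. By Lemma \ref{LemmaBM}(4), there are $d\supseteq c\cat X$ and $n$ with $d\Vdash H^n$. Lengthening $d$, we may assume that $d(n)$ is defined. Take $q=d(n)$.
\end{proof}

If $c\Vdash s$, we define
\[ Y(c,s)=\{q\neq s^-:\exists X\in\cC\ \exists d\supseteq c\ \big(d\Vdash s\cat(X,q)\big)\}. \]
The next lemma is the point of the construction.

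\begin{lemma}\label{LemmaPass}
Suppose that $c\Vdash s$, and let $X^*=\bR\setminus Y(c,s)$. Then $X^*\in\cC$, and there is $d\supseteq c$ such that $d\Vdash s\cat(X^*,s^-)$.
\end{lemma}

\begin{proof}
The set $X^*$ is definable from $B$, $c$, and $s$. The sequences $c$ and $s$ consist of finitely many reals and members of $\cC$. So $X^*\in\cC$, by Lemma \ref{LemmaClass}.

By Lemma \ref{LemmaDecide}, there are $d\supseteq c$ and $q$ with $d\Vdash s\cat(X^*,q)$. Suppose that $q\neq s^-$. Then $q\in Y(c,s)$, by definition. On the other hand, $q$ is a legal pick from the offer $X^*$, so $q\in X^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
By Lemma \ref{LemmaII}, it suffices to construct a reply tree. Use Lemma \ref{LemmaBM}(3) to choose a winning strategy for the second player in $\BM(c,H_s)$, for each $c\in\bR^{<\omega}$ and each code for a play $s$ such that $\pi\circ c\Vdash s$.

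We define $\cT$ by recursion on the length of its nodes. To each $t\in\cT$ we attach the following data:
\begin{enumerate}
\item[(i)] a code for the play $s(t)$;
\item[(ii)] a sequence $d(t)\in\bR^{<\omega}$ such that $\pi\circ d(t)\Vdash s(t)$;
\item[(iii)] for each $j\leq|t|$, a finite play of a Banach--Mazur game for $H_{s(t\rest j)}$ according to the chosen strategy, ending with a move of the second player which is an initial segment of $d(t)$.
\end{enumerate}
These data are coded by a single real.

Let $s(\emptyset)$ be the empty play. Play one round of $\BM(\emptyset,H_\emptyset)$, and let $d(\emptyset)$ be the answer of the chosen strategy. This is possible by Lemma \ref{LemmaCanonical}.

Suppose that the data for $t$ are given. Put $Y=Y(\pi\circ d(t),s(t))$ and $X^*(t)=\bR\setminus Y$. The immediate successors of $t$ are the sequences $t\cat q$ with $q\in Y\cup\{t^-\}$. For each such $q$, choose a code for a set $X\in\cC$ and a sequence $d\supseteq d(t)$ such that
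\[ \pi\circ d\Vdash s(t)\cat(X,q). \]
If $q\in Y$, these exist by the definition of $Y$. If $q=t^-$, we require that $X=X^*(t)$, which is possible by Lemma \ref{LemmaPass}. Put $s(t\cat q)=s(t)\cat(X,q)$, and start a new play of $\BM(d,H_{s(t\cat q)})$.

Now lengthen $d$ by going through $j=0,\dots,|t|+1$ in order. At step $j$, add one entry to the current sequence, and submit the result as the first player's next move in the $j$th Banach--Mazur play. The answer of the chosen strategy becomes the current sequence. Let $d(t\cat q)$ be the sequence obtained at the end. By Lemma \ref{LemmaBM}(2), it still forces $s(t\cat q)$.

At each step of the recursion we choose a real, given the real coding the data for $t$ and the real $q$. So one application of uniformization provides all the choices.

Clauses (1)--(3) of Definition \ref{DefReply} hold by construction. For (4), let $b$ be an infinite branch of $\cT$, and put
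\[ e=\pi\circ\bigcup_k d(b\rest k). \]
For each $j$, the sequence $e$ is the outcome of a complete play of the $j$th Banach--Mazur game according to a winning strategy. Hence $e\in H_{s(b\rest j)}$ for all $j$. This means that $\bigcup_j s(b\rest j)$ is a run of $\cO_e$ according to $\rho_e$. Since $\rho_e$ is a winning strategy, and $\cO_e$ has the same winning condition as $\cO$, Player II wins this run.
\end{proof}

\section{Two Woodin Cardinals above the Reals}\label{SectLC}

We now work in $\zfc$ and prove Theorem \ref{TheoremLC}. The countable set to which we restrict the offering game will consist of the reals of a collapse of $\kappa$, together with names for sets of reals. The Woodin cardinals above $\kappa$ decide the restricted game. Genericity over a countable model takes the place of Baire category.

Fix $\nu$ and $A$ which are projective in the codes. In generic extensions, we interpret $\Pos$, $F$, and $L$ by their projective definitions. Let $\theta$ be the least inaccessible cardinal above $\delta_1$. Fix an extender $E\in V_\theta$ with critical point $\kappa$ such that $j_E(\kappa)>\delta_1$ and $V_{\delta_1+1}\subseteq\ult(V,E)$.

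\subsection{A name for a strategy}
Let $M$ be a countable transitive model of $\zfc$ with Woodin cardinals $\delta_0<\delta_1$. Let $\dot D\in M$ be a $\col(\omega,\delta_1)$-name for a set of pairs of reals. Consider the following game, in which one of the two players is designated as the \emph{iterator}. It has two rounds. In each, Players I and II first produce a real. Then the iterator plays a nice iteration tree of length $\omega$ on the current model, and the opponent chooses a cofinal branch, whose direct limit becomes the current model. Let $x,y$ be the two reals, and let $j\colon M\to M^*$ be the composite embedding. The iterator wins if one of the models is illfounded, or if $(x,y)\in j(\dot D)[h^*]$ for some $M^*$-generic $h^*\subseteq\col(\omega,j(\delta_1))$.

\begin{theorem}[Neeman {\cite[Theorem 2A.2]{Ne04}}; see also {\cite[Section 2]{GM}}]\label{TheoremNeeman}
Suppose that $\dot D_{\mathrm I}$ and $\dot D_{\mathrm{II}}$ are forced to be complementary. Then either Player I wins as the iterator for $\dot D_{\mathrm I}$, or Player II wins as the iterator for $\dot D_{\mathrm{II}}$.
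\end{theorem}

Call a real $x$ \emph{secured} for the iterator if, after $x$ has been produced in the first round, he can still win. Spelled out, this says that there is a tree such that for every wellfounded cofinal branch there is a strategy for producing $y$, and so on. It is a projective statement about $x$ and a code for $(M,\dot D)$. By the theorem, one of the players has a strategy $\rho$ for producing $x$ such that
\begin{equation}\label{eqSecured}
\text{every real $x$ according to $\rho$ is secured for that player.}
\end{equation}

Let $\bQ=\col(\omega,2^\kappa)\times\col(\omega,\theta)$. Let $(G,h)$ be $V$-generic for $\col(\omega,{<}\kappa)\times\bQ$, and write $h=(h_0,h_1)$ and $G_\alpha=G\rest\alpha$. A \emph{term} is a pair $(\alpha,X)$, where $\alpha<\kappa$ and $X\in V[G_\alpha]$ is a subset of $V_\kappa^{V[G_\alpha]}$. A real $q$ \emph{satisfies} this term if there are $(\beta,r,\dot x)\in X$ and a $V[G_\alpha]$-generic $g\subseteq\col(\omega,\beta)$ such that $r\in g$ and $\dot x[g]=q$. Inside a generic extension containing $q$, we take this to mean that such a $g$ exists after a sufficiently large collapse. When the ground model is countable, the two readings agree, by $\Sigma^1_1$ absoluteness.

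We usually suppress $\alpha$. The embedding $j_E$ extends to $V[G_\alpha]$, and $j_E(X)$ is a term over $\ult(V,E)[G_\alpha]$, in which $\beta$ ranges up to $j_E(\kappa)$.

Let $\cO_G$ be the offering game with the following moves. Player I offers terms. Player II either passes or picks a position in $\bigcup_{\alpha<\kappa}V[G_\alpha]$ which satisfies the term and properly extends her previous move. In
\[ M=V_\theta[G][h_0] \]
the set of possible moves is countable, and $\delta_0,\delta_1$ are still Woodin. Using an enumeration computed from $h_0$, we let each real $x$ code a run of $\cO_G$, the digits of $x$ selecting among the legal moves.

Let $\dot D_{\mathrm I}\in M$ be the $\col(\omega,\delta_1)$-name for the following set of pairs $(x,y)$. Let $\langle X_k,q_k:k\in\omega\rangle$ be the run coded by $x$, and put $p=\bigcup_k q_k$. Then $(x,y)$ belongs to the set if, and only if, one of the following holds:
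\begin{enumerate}
\item $p\cat y$ ends $G(\nu,A)$ with a win for Player I;
\item $p\cat y$ is a position with last label $k$, and it satisfies $j_E(X_k)$.
\end{enumerate}
Let $\dot D_{\mathrm{II}}$ name the complement.

In $V[G][h]$ the model $M$ is countable, so Theorem \ref{TheoremNeeman} applies. Fix a name $\dot\rho$, a player, and a condition in $\col(\omega,{<}\kappa)\times\bQ$ which forces that $\dot\rho$ satisfies \eqref{eqSecured} for that player. We call this player the \emph{winner}, and we show that the winner has a winning strategy in $G(\nu,A)$. We regard $\dot\rho$ as naming a strategy in $\cO_G$, by presenting each move of the opponent through the least digit which selects it.

\subsection{Countable models}
Fix a large $\lambda$ such that $V_\lambda$ satisfies enough of $\zfc$, has infinitely many Woodin cardinals above $\theta$, and contains all the objects above. A \emph{chart} is a countable transitive $N$ together with an elementary embedding $\pi\colon N\to V_\lambda$ whose range contains those objects and the real parameters of $\nu$ and $A$. We use the same letters for their preimages in $N$. We need two standard facts.

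\begin{enumerate}
\item[(R)] Every nice iteration tree of length $\omega$ on a chart $(N,\pi)$ has a cofinal branch $b$ for which there is an elementary $\pi_b\colon N_b\to V_\lambda$ with $\pi_b\circ i_b=\pi$ (Martin and Steel \cite{MaSt94}; see \cite[Section 2]{Ne10}). The same holds for $\ult(N,E)$ in place of $N_b$, by countable completeness. A countable direct limit of charts with commuting maps is a chart.
\item[(P)] If $N$ is a chart and $g\in V$ is $N$-generic for a forcing of size at most $\theta$ in $N$, then projective statements are absolute between $N[g]$ and $V$.
\end{enumerate}
For (P), the Woodin cardinals above $\theta$ give each projective formula a tree which represents it in $V$ and in all extensions by forcings of size at most $\theta$ \cite{MaSt89}. The corresponding tree in $N$ embeds into it. Apply this to the formula and to its negation.

Let $N$ be a chart. A \emph{commitment} over $N$ is a pair $(g,c)$, where $g\subseteq\col(\omega,{<}\alpha)$ is $N$-generic for some $\alpha<\kappa$, and $c\in\bQ$. Commitments are ordered by extension in both coordinates, and we only consider those which lie below the condition fixed above. An $N$-generic $(G,h)$ \emph{obeys} $(g,c)$ if $G_\alpha=g$ and $c\in h$. Every commitment has an extension which meets a given dense subset of $\col(\omega,{<}\kappa)\times\bQ$ in $N$.

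We say that $(g,c)$ \emph{forces} a finite play $s\in N[g]$ if the terms in $s$ have first coordinate at most $\alpha$, and $s$ is a play of $\cO_G$ according to $\dot\rho[G,h]$ whenever $(G,h)$ obeys $(g,c)$. This is first-order over $N[g]$. If $i\colon N\to N'$ is elementary, with critical point at least $\kappa$, then $i$ extends to $N[g]$, and $(g,i(c))$ forces $i(s)$.

Suppose that $(g,c)$ forces a play $s$ consisting of complete rounds. We define when $\ell=(s,g,c)$ is a \emph{level}, and we define its \emph{offer}.

\medskip\noindent\textbf{Case 1:} Player I is the winner. We call $\ell$ a level if $(g,c)$ forces $s\cat X$ for some term $X$. This $X$ is the offer of $\ell$.

\medskip\noindent\textbf{Case 2:} Player II is the winner. Then $\ell$ is always a level. Let $Y$ be the set of reals $q\neq s^-$ such that some extension of $(g,c)$ forces $s\cat(X',q)$ for some term $X'$. The set $Y$ is $\Sigma^1_1$ in any code for $g$, $c$, $s$, and a sufficiently long rank initial segment of $N$. So membership in $Y$ is uniformly definable in the set-generic extensions of $N[g]$. The offer of $\ell$ is the term $(\alpha,X)$, where
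\[ X=\{(\beta,r,\dot x)\in V_\kappa^{N[g]}: r\text{ forces in }\col(\omega,\beta)\text{ over }N[g]\text{ that }\dot x\text{ is a real not in }Y\}. \]

\medskip
In both cases the offer is uniformly definable from $\ell$ over $N[g]$. Also, any commitment which forces $s$ can be extended so as to give a level which meets finitely many prescribed dense sets.

\begin{lemma}\label{LemmaLevel}
Let $\ell=(s,g,c)$ be a level with offer $X$.
\begin{enumerate}
\item $(g,c)$ forces $s\cat(X,s^-)$.
\item Let $q$ be a position which properly extends $s^-$ and belongs to a $\col(\omega,\beta)$-generic extension of $N[g]$, for some $\beta<\kappa$. In Case 1, suppose that $q$ satisfies $X$. In Case 2, suppose that it does not. Then some extension of $(g,c)$ forces $s\cat(X',q)$ for some term $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Case 1, (1) holds because passing is legal. For (2), extend $g$ to a generic $g'$ with $q\in N[g']$, by placing the given generic at a coordinate above $\alpha$ and $\beta$. Then $q$ is a legal pick, so $(g',c)$ forces $s\cat(X,q)$.

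In Case 2, a real in a small generic extension of $N[g]$ satisfies $X$ if, and only if, it is not in $Y$. This gives (2). For (1), suppose that $(G,h)$ obeys $(g,c)$ and that $\dot\rho[G,h]$ answers $s\cat X$ by picking $q$. Some extension of $(g,c)$ forces $s\cat(X,q)$, so $q\in Y$. But $q$ is a legal pick, so it satisfies $X$. This is a contradiction.
\end{proof}

\subsection{The strategy}
A \emph{ladder} for $p\in\Pos$ over $N$ is a sequence of levels $\ell_k=(s_k,g_k,c_k)$, for $k\in\omega$, each extending the previous one, such that:
\begin{enumerate}
\item[(a)] $s_k$ has $k$ rounds, in which Player II plays $p[0],\dots,p[k-1]$;
\item[(b)] if $p[k]=p[k-1]$, then the term $X_k$ in round $k$ of $s_{k+1}$ is the offer of $\ell_k$;
\item[(c)] the commitments $(g_k,c_k)$ generate an $N$-generic filter $(G,h)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{TheoremLC}]
Along a run of $G(\nu,A)$ with positions $p_\xi$, the winner constructs charts $(N_\xi,\pi_\xi)$, a ladder for $p_\xi$ over $N_\xi$, and commuting embeddings $i_{\xi\eta}\colon N_\xi\to N_\eta$. We require that $\pi_\eta\circ i_{\xi\eta}=\pi_\xi$ and that $i_{\xi\eta}$ has critical point at least $\kappa^{N_\xi}$.

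For bookkeeping, let $\langle D_{-1,m}:m\in\omega\rangle$ list the dense subsets of $\col(\omega,{<}\kappa)\times\bQ$ in $N_0$. If round $\xi$ has label $n$, let $\langle D_{n,m}:m\in\omega\rangle$ list those in $N_{\xi+1}$. We maintain two further conditions:
\begin{enumerate}
\item[(d)] If no round in the interval $[\xi,\eta)$ has a label less than $k$, then the $k$th level at stage $\eta$ is the image under $i_{\xi\eta}$ of the $k$th level at stage $\xi$.
\item[(e)] At each stage $\xi$, the level $\ell_{k+1}$ meets the image of $D_{n,m}$ whenever $m,n\leq k$ and $n$ is either $-1$ or a label of $p_\xi$.
\end{enumerate}
Every dense set in $N_\xi$ is the image of one of these $D_{n,m}$, so (e) implies (c).

At stage $0$, choose any chart, and build a ladder for the empty position by using Lemma \ref{LemmaLevel}(1) repeatedly.

At a limit stage $\eta$, let $N_\eta$ be the direct limit. For each $k$, only finitely many rounds have a label less than $k$. So (d) determines the $k$th level at stage $\eta$. Conditions (a), (b), and (e) follow from Lemma \ref{LemmaSplit}(3) and elementarity.

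It remains to describe one round. Write $p=p_\xi$ and $N=N_\xi$, and let $(G,h)$ be the generic given by the ladder. The run $\bigcup_k s_k$ of $\cO_G$ is coded by a real $x\in V$ according to $\dot\rho[G,h]$. This real need not belong to $N[G][h]$. However, \eqref{eqSecured} is projective, so by (P) it holds in $V$. Thus $x$ is secured for the winner, with respect to $M=V_\theta^N[G][h_0]$.

Iteration trees on $M$ have critical points above $(2^\kappa)^N$, and their extenders are lifts of extenders of $N$ \cite{HW}. We may therefore regard them as trees on $N$. The winner takes a tree witnessing that $x$ is secured, and chooses a branch through it by (R). This gives him a strategy for producing a real $y$, which he follows in round $\xi$ of $G(\nu,A)$. He then takes the second tree, and again chooses a branch by (R). The result is a chart $N^*$, an embedding $j\colon N\to N^*$, and a generic $h^*\subseteq\col(\omega,j(\delta_1))$ over $N^*[G][h_0]$ such that $(x,y)$ belongs to the interpretation of the image of the winner's name. The embedding $j$ fixes all terms and the coding of runs. So in $N^*[G][h_0][h^*]$ the real $x$ still codes the run $\bigcup_k s_k$, and the union of the moves of Player II is $p$.

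If $p\cat y$ ends the game, then by (P) the winner has won. Otherwise $q=p\cat y$ is a position with last label $n$. Put $N'=\ult(N^*,j(E))$, and let $i\colon N\to N'$ be the composite embedding. By (R), $N'$ is a chart whose map into $V_\lambda$ commutes with that of $N$. Let $N_{\xi+1}=N'$.

Since $n$ is not a label of $p$, the term $X_n$ is the offer of $\ell_n$, by (b). By the definition of the two names, $q$ satisfies $i(X_n)$ in Case 1 and does not satisfy it in Case 2. The models $N^*$ and $N'$ have the same $V_{j(\delta_1)+1}$. Therefore $(G,h_0,h^*)$ is generic over $N'$ as well, and $q\in N'[G][h_0][h^*]$. This model is a $\col(\omega,j(\delta_1))$-generic extension of $N'[g_n]$, and $j(\delta_1)<\kappa^{N'}$. So Lemma \ref{LemmaLevel}(2) applies, over $N'$, to the level $i(\ell_n)$ and the position $q$.

The new ladder begins with $i(\ell_0),\dots,i(\ell_n)$. Its next level is obtained from Lemma \ref{LemmaLevel}(2), with $q$ as the move of Player II. All later levels are obtained from Lemma \ref{LemmaLevel}(1), with Player II passing. We extend each new level so as to meet the finitely many dense sets required by (e). By Lemma \ref{LemmaSplit}(2), this is a ladder for $q$, and (d) holds.

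The construction continues until the game stops, and at that point the winner has won.
\end{proof}

\section{Applications}\label{SectAppl}

\begin{proof}[Proof of Corollary \ref{CorollaryMain}]
We first check that $\adc$ implies $\adr$ in $\zf$. Given a game of length $\omega$ on the reals, let $\nu(p,y)=y(0)$. Require Player I to begin round $n<\omega$ with the number $n$, on pain of losing. The game then stops in round $\omega$ at the latest. In even rounds, the remaining digits of Player I form his next real. In odd rounds, the digits of Player II form hers. All other digits are ignored. A winning strategy in this game yields one in the game on the reals.

Under $\zf+\dc+\adr$ every set of reals is Suslin, by a theorem of Woodin (see \cite[Section 9]{St09}). So Theorem \ref{TheoremMain} gives the converse implication.

The theories (2), (3), and $\zf+\ad$ + ``every set of reals is Suslin'' are equiconsistent, by work of Martin, Steel, and Woodin; see \cite{St09} and \cite[Section 4]{Mu23}. The last of these implies (1) by Theorem \ref{TheoremMain}, and (1) implies (2).
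\end{proof}

Solovay \cite{So78} showed that $\zf+\adr+\dc$ proves the consistency of $\zf+\adr$. It follows from Corollary \ref{CorollaryMain} that $\zf+\adc$, if consistent, does not prove $\dc$. In particular, Steel's hypothesis proves the consistency of its conclusion.

Since our labels may depend on the whole position, Theorem \ref{TheoremMain} also covers games in which the moves are reals.

\begin{corollary}
Assume $\zf+\ad$ and that every set of reals is Suslin. Let $T\subseteq\bR^{<\omega_1}$ be a tree which contains each sequence of limit length whose proper initial segments belong to it. Suppose that there is a function from the nodes of $T$ of successor length into $\omega$ which is injective on every branch. Consider a game in which two players alternate playing reals, with Player I moving at limit stages, until they leave $T$. Then this game is determined, whatever its payoff.
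\end{corollary}

\begin{proof}
Simulate each move by one round, in which only the digits of the player to move are relevant. Label the round by the value of the function at the resulting node, and leave the label undefined if the play has left $T$. Now apply Theorem \ref{TheoremMain}.
\end{proof}

\begin{remark}
The labels cannot simply be dropped, as a variant of Mycielski's undetermined game of length $\omega_1$ shows. Player I plays pairwise distinct reals until he chooses to stop, and he loses if he repeats one. Player II must then play a real coding an $\omega$-sequence which includes all of them. Under $\ad$ there is no $\omega_1$-sequence of distinct reals, so every run is countable. Player I has no winning strategy, since any single play of his can be answered. From a winning strategy for Player II one could construct $\omega_1$ distinct reals, by diagonalizing against her answer at each stage. So $\ad$ refutes the determinacy of all games with countable runs.
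\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J. P. Aguilera and S. M\"uller, \emph{The consistency strength of long projective determinacy}, J. Symb. Log. 85 (2020), 338--366.

\bibitem{Bl75} A. Blass, \emph{Equivalence of two strong forms of determinacy}, Proc. Amer. Math. Soc. 52 (1975), 373--376.

\bibitem{GM} T. Gappo and S. M\"uller, \emph{Long games just beyond fixed countable length}, arXiv:2601.03749 (2026).

\bibitem{HW} J. D. Hamkins and W. H. Woodin, \emph{Small forcing creates neither strong nor Woodin cardinals}, Proc. Amer. Math. Soc. 128 (2000), 3025--3029.

\bibitem{Ja10} S. Jackson, \emph{Structural consequences of AD}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{KW} A. S. Kechris and W. H. Woodin, \emph{Generic codes for uncountable ordinals, partition properties, and elementary embeddings}, in: Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I, Cambridge University Press, 2008.

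\bibitem{La} P. B. Larson, \emph{A brief history of determinacy}, in: Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Volume IV, Cambridge University Press, 2020, 3--60.

\bibitem{MaSt89} D. A. Martin and J. R. Steel, \emph{A proof of projective determinacy}, J. Amer. Math. Soc. 2 (1989), 71--125.

\bibitem{MaSt94} D. A. Martin and J. R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994), 1--73.

\bibitem{MaSt08} D. A. Martin and J. R. Steel, \emph{The extent of scales in $L(\bR)$}, in: Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I, Cambridge University Press, 2008.

\bibitem{Mo09} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{Mu23} S. M\"uller, \emph{Determinacy axioms and large cardinals}, arXiv:2302.02248 (2023).

\bibitem{Ne04} I. Neeman, \emph{The Determinacy of Long Games}, de Gruyter, 2004.

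\bibitem{Ne10} I. Neeman, \emph{Determinacy in $L(\bR)$}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{So78} R. M. Solovay, \emph{The independence of DC from AD}, in: Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--183.

\bibitem{St88} J. R. Steel, \emph{Long games}, in: Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 56--97.

\bibitem{St09} J. R. Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Cambridge University Press, 2009, 280--327.

\bibitem{TW} N. Trang and T. M. Wilson, \emph{Determinacy from strong compactness of $\omega_1$}, Ann. Pure Appl. Logic 172 (2021).

\bibitem{Wi12} T. M. Wilson, \emph{Contributions to Descriptive Inner Model Theory}, Ph.D. thesis, University of California, Berkeley, 2012.

\end{thebibliography}

\end{document}
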